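\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A Martingale Approach To Exceptional Times\\ In The Dynamical Discrete Web}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dynamical discrete web (DDW) of Howitt and Warren, the arrows that drive
a family of coalescing simple random walks are resampled as a second time
parameter $s$ runs. Fontes, Newman, Ravishankar and Schertzer proved that, for
large $K$, there are exceptional $s$ at which the walk from the origin never
goes below $-k-K\sqrt t$. They also showed that the Hausdorff dimension of the
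set of such $s$ tends to one as $K\to\infty$ and to zero as $K\to0$. In this
paper we give a short proof of these results, based on one explicit
submartingale and a discrete Tanaka formula. It needs no box construction and no
approximation by Brownian motion. The same proof shows that exceptional times
exist for every $K>0$, and that their dimension is exactly $1-\theta(K)$, where
$\theta(K)/2$ is the classical exponent for survival above a square-root
boundary.
\end{abstract}

\section{Introduction}
\label{intro}

The subject of this paper is a theorem of Fontes, Newman, Ravishankar and
Schertzer \cite{FNRS07,FNRS09}. It says that when coalescing random walks are
continually resampled, there are random instants at which the walk from the
origin stays above a square-root curve forever. We give a simpler proof, which
also replaces their bounds on the dimension of the set of these instants by an
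equality. This section introduces the model, reviews the earlier arguments and
describes the results.

\subsection{Coalescing Walks And Their Dynamics}

Attach to each $(x,t)\in\mathbb{Z}^2$ with $x+t$ even an \emph{arrow}
$(\xi^s_{x,t})_{s\ge0}$. The arrows are independent, stationary,
right-continuous Markov chains on $\{-1,+1\}$, each flipping at rate
$\lambda/2$. The web $W^s$ consists of the paths that move from $(x,t)$ to
$(x+\xi^s_{x,t},t+1)$ at every step, and $(W^s)_{s\geq0}$ is the DDW of
\cite{HW07}. Changing $\lambda$ only rescales $s$, so we take $\lambda=1$ unless
stated otherwise. Then $\E(\xi^s_{x,t}\xi^{s'}_{x,t})=e^{-|s-s'|}$.

Let $S^s$ be the path of $W^s$ from $(0,0)$. For real $K>0$ and $k\ge0$, put
\[
T_k(K)=\{s\ge0:\ S^s(t)\ge -k-K\sqrt t\ \text{ for } t=0,1,2,\dots\}.
\]
For a fixed $s$, $S^s$ is a simple symmetric random walk, so $s\notin T_k(K)$
almost surely. The elements of $T_k(K)$ are the \emph{exceptional times}.

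\subsection{Dynamical Percolation And Earlier Work}
\label{earlier}

Questions of this kind go back to H\"aggstr\"om, Peres and Steif \cite{HPS97},
who asked whether critical percolation can acquire an infinite cluster under
resampling. Schramm and Steif \cite{SS05} showed that it does on the triangular
lattice. Their method bounds the correlation between two dynamical times and
then takes a second moment.

The same scheme is applied to the DDW in \cite{FNRS07}. There the curve is
replaced by the left edges of a stack of growing boxes. To decorrelate the event
attached to one box, the pair $(S^s,S^{s'})$ is written in terms of three
independent walks and a random clock. The clock is controlled by a local time
estimate, and the resulting error by a strong approximation with Brownian
motion. The bounds are then multiplied over the boxes. This gives exceptional
times for large $K$. The upper bound on the dimension is a separate argument. It
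uses a theorem of Sato \cite{S77}, Girsanov's formula, and a comparison of
drifted walks with drifted Brownian motion through a Skorokhod embedding. The
revised version \cite{FNRS09} keeps the boxes and the random clock, as does
Jenkins \cite{J11}, who treats two-sided and superdiffusive behavior.

\subsection{Main Results}

Let $\theta=\theta(K)$ be the root in $(0,1)$ of
\begin{equation}
\label{theta}
\int_0^\infty \big(1-e^{Kv-v^2/2}\big)\,\frac{dv}{v^{1+\theta}}=0 .
\end{equation}
Appendix~\ref{appendix} checks that the root is unique and that it decreases
continuously from $1$ to $0$ as $K$ goes from $0$ to $\infty$. It is the number
called $2p(K)$ in \cite{FNRS07}.

Our first result (Theorem~\ref{exist}) is that, for every $K>0$, the probability
of an exceptional time in $[0,L]$ is of order $\min\{1,((k+1)L)^\theta\}$. This
contains the existence theorem \cite[Theorem~2]{FNRS07}, including its
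uniformity under diffusive scaling (Corollary~\ref{scaled}). Our second result
(Theorem~\ref{dimension}) is that
\[
\dim_H T_k(K)=1-\theta(K)\qquad\text{almost surely}.
\]
This contains \cite[Theorem~3]{FNRS07} and shows that the upper bound found
there is sharp. We know of no earlier proof of the equality, or of existence for
small $K$.

The idea is to weight the surviving paths by a space-time harmonic function that
vanishes on the curve. Up to a bounded error the weight is a martingale, so its
covariance at two dynamical times is a sum over the instants when the two paths
are at the same site. Section~\ref{pairs} counts those instants, and
Section~\ref{weight} constructs the weight. The theorems follow in
Sections~\ref{existence} and~\ref{hausdorff}. For completeness,
Section~\ref{tameness} gives a direct proof of the remaining theorem of
\cite{FNRS07}, that recurrence has no exceptional times. Nothing else depends on
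that section.

Several ingredients are borrowed. The identity behind Lemma~\ref{meet} is the
lattice form of the local time relation by which Howitt and Warren \cite{HW07}
define sticky pairs of Brownian motions. Treating square-root boundaries with
mixtures of exponential martingales is classical \cite{Sh67,RS70,N71}, and the
driftless case of Lemma~\ref{survival} is a crude version of known tail
asymptotics \cite{GP83,DSTW25}. The passage from moment bounds to exceptional
times and their dimension, and the comparison with a biased configuration,
follow \cite{HPS97,SS05,FNRS07}. What is new is the correlation estimate of
Proposition~\ref{twopoint} and its proof. Apart from textbook probability, we
quote only Harris's inequality and Frostman's energy criterion, and both are
stated where they are used.

\section{Meetings Of Two Paths}
\label{pairs}

Let $\F_t$ be generated by the whole histories of the arrows at levels
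$0,\dots,t-1$, and write $\eta^s(t)=S^s(t+1)-S^s(t)$. Fix $s\ne s'$, and set
$\Delta=|s-s'|$ and $Y=S^s-S^{s'}$. Given $\F_t$, the steps $\eta^s(t)$ and
$\eta^{s'}(t)$ are symmetric signs. They are read from the same arrow if
$Y(t)=0$, and from independent arrows otherwise. Hence
\begin{equation}
\label{cov}
\E\big(\eta^s(t)\,\eta^{s'}(t)\mid\F_t\big)=\rho_t,
\qquad\text{where }\ \rho_t=e^{-\Delta}\,1_{\{Y(t)=0\}} .
\end{equation}

\begin{lemma}
\label{meet}
For every integer $m\ge1$,
\[
\E\Big(\sum_{t=m}^{2m-1}\rho_t\ \Big|\ \F_m\Big)\le
\min\{m,\ 2\sqrt m/\Delta\}.
\]
\end{lemma}

\begin{proof}
The bound $m$ is trivial. The process $Y$ is an even-valued martingale with
steps in $\{0,\pm2\}$, so it cannot jump over $0$. Therefore $|Y(t+1)|-|Y(t)|$
has conditional mean zero when $Y(t)\ne0$. When $Y(t)=0$ this increment equals
$1-\eta^s(t)\eta^{s'}(t)$, whose conditional mean is $1-e^{-\Delta}$. In both
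cases the conditional mean is $(e^\Delta-1)\rho_t$. Summing over $t$,
\[
(e^\Delta-1)\,\E\Big(\sum_{t=m}^{2m-1}\rho_t\ \Big|\ \F_m\Big)
=\E\big(|Y(2m)|-|Y(m)|\ \big|\ \F_m\big)\le2\sqrt m ,
\]
because each walk has mean absolute displacement at most $\sqrt m$ in $m$ steps.
Finally, $e^\Delta-1\ge\Delta$.
\end{proof}

\section{A Weight For Surviving Paths}
\label{weight}

Fix $K>0$ and $k\ge0$, and write $\theta=\theta(K)$ and $\kappa=k+1$. The
constants $c,C\in(0,\infty)$ may change from line to line, but in
Sections~\ref{weight} and~\ref{existence} they depend only on $K$. For $t>0$ and
$x\in\mathbb{R}$, and also for $t=0$ and $x>0$, define
\[
h(x,t)=\int_0^\infty\big(1-e^{-vx-v^2t/2}\big)\,\frac{dv}{v^{1+\theta}} .
\]
This function is strictly increasing in each variable and satisfies
$h(ax,a^2t)=a^\theta h(x,t)$ for $a>0$. Equation~(\ref{theta}) says that
$h(-K,1)=0$. Consequently, for $t>0$,
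\begin{equation}
\label{hfacts}
h(x,t)\ge0\iff x\ge-K\sqrt t,\qquad h(0,t)\geq c\,t^{\theta/2},\qquad
c\kappa^\theta\le h(\kappa,1)\le C\kappa^\theta .
\end{equation}
The last bound holds because $\kappa^{-\theta}h(\kappa,1)=h(1,\kappa^{-2})$ lies
between $h(1,0)>0$ and $h(1,1)$.

For any path $S$ with $S(0)=0$ and steps $\eta(t)=S(t+1)-S(t)=\pm1$, put
\[
\tau=\inf\{t: S(t)<-k-K\sqrt t\},\qquad
M_n=h\big(k+S(n),n\big)\,1_{\{\tau>n\}}\quad(n\ge1).
\]
Thus $M_n\ge0$. Moreover $M_1\le h(\kappa,1)$, with equality if $S(1)=1$. The
next lemma is deterministic.

\begin{lemma}
\label{ito}
There are numbers $D_t$, $t\geq1$, determined by $S(0),\dots,S(t)$, such that
\begin{equation}
\label{Dbound}
0\le D_t\le C\,t^{(\theta-1)/2}\,1_{\{\tau>t\}}
\end{equation}
and such that $N_n=\sum_{t=1}^{n-1}D_t\,\eta(t)$ satisfies, for all $n\geq 1$,
\begin{equation}
\label{sandwich}
M_1+N_n\ \le\ M_n\ \le\ N_n+C\kappa^\theta .
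\end{equation}
\end{lemma}

\begin{proof}
Let $t\ge1$, $x\ge-K\sqrt t$ and $\eta=\pm1$. Since
$e^{-v\eta}=\cosh v-\eta\sinh v$, we have
\[
h(x+\eta,t+1)-h(x,t)=\eta\,D(x,t)+R(x,t),
\]
where $D$ and $R$ are the integrals of $e^{-v^2/2}\sinh v$ and of
$1-e^{-v^2/2}\cosh v$ against the measure $e^{-vx-v^2t/2}\,v^{-1-\theta}dv$ on
$(0,\infty)$. The inequalities $\sinh v\le v\cosh v$ and
$1+v^2/2\le\cosh v\le e^{v^2/2}$ give
\[
0\le e^{-v^2/2}\sinh v\le v,\qquad 0\le1-e^{-v^2/2}\cosh v\le v^4/4 .
\]
Using $-x\le K\sqrt t$ and substituting $w=v\sqrt t$, we obtain
\[
0\le D(x,t)\le Ct^{(\theta-1)/2},\qquad 0\le R(x,t)\le Ct^{(\theta-4)/2}.
\]

Let $D_t$ and $R_t$ be the values of $D$ and $R$ at $(k+S(t),t)$ if $\tau>t$,
and zero otherwise. Then (\ref{Dbound}) holds. By (\ref{hfacts}),
\[
M_{t+1}=\big(M_t+D_t\,\eta(t)+R_t\big)^+ .
\]
The expression in parentheses is at least $-D_t$, and it is negative only if
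$\tau=t+1$. Hence
\[
0\le M_{t+1}-M_t-D_t\,\eta(t)\le R_t+D_t\,1_{\{\tau=t+1\}} .
\]
The right side has sum at most $C$ over $t\ge1$. Thus $0\le M_n-M_1-N_n\le C$,
and (\ref{sandwich}) follows because $M_1\le C\kappa^\theta$.
\end{proof}

\begin{lemma}
\label{survival}
If the steps of $S$ are i.i.d.\ with mean $\epsilon\in[0,1]$, then for $n\ge1$,
\[
\P(\tau>n)\le C\kappa^\theta\,n^{-\theta/2}\,e^{C\epsilon\sqrt n}.
\]
\end{lemma}

\begin{proof}
Harris's inequality \cite{H60} states that two increasing events of independent
Bernoulli variables have nonnegative covariance. The events $\{\tau>n\}$ and
$\{S(n)\ge0\}$ are increasing in the steps, and the second has probability at
least $1/2$. On their intersection, $M_n\ge h(0,n)\geq cn^{\theta/2}$. So
$q_n=n^{\theta/2}\,\P(\tau>n)$ is at most $C\,\E M_n$. By Lemma~\ref{ito},
\[
q_n\le C\kappa^\theta+C\epsilon\sum_{t=1}^{n-1}\E D_t
\le C\kappa^\theta+C\epsilon\sum_{t=1}^{n-1}t^{-1/2}q_t .
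\]
With the last constant $C$ held fixed, induction gives
\[
q_n\le C\kappa^\theta\prod_{t=1}^{n-1}(1+C\epsilon\,t^{-1/2})
\le C\kappa^\theta e^{2C\epsilon\sqrt n}. \qedhere
\]
\end{proof}

\section{Existence Of Exceptional Times}
\label{existence}

We write $\tau^s,M_n^s,D_t^s,N_n^s$ for the quantities of Section~\ref{weight}
attached to the path $S^s$. The following estimate is the heart of the proof.

\begin{proposition}
\label{twopoint}
For all $n\ge1$ and $s\ne s'$,
\[
\E M_n^s\ge c\kappa^\theta,\qquad
\E\big(M_n^sM_n^{s'}\big)\le C\kappa^{2\theta}
\Big(1+\big(\kappa|s-s'|\big)^{-\theta}\Big).
\]
\end{proposition}

\begin{proof}
Both $N^s$ and $N^{s'}$ are mean zero $(\F_n)$-martingales. The left half of
(\ref{sandwich}) gives $\E M_n^s\ge\E M_1^s\ge h(\kappa,1)/2\geq c\kappa^\theta$.
The right half, together with $M_n\ge0$ and (\ref{cov}), gives
\[
\E\big(M_n^sM_n^{s'}\big)\le C\kappa^{2\theta}+\E\big(N_n^sN_n^{s'}\big)
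=C\kappa^{2\theta}+\sum_{t=1}^{n-1}\E\big(D_t^sD_t^{s'}\rho_t\big).
\]
For $m\le t<2m$, (\ref{Dbound}) shows that
$0\le D_t^sD_t^{s'}\le Cm^{\theta-1}1_{\{\tau^s>m\}}$, and this bound is
$\F_m$-measurable. By Lemma~\ref{meet} and Lemma~\ref{survival} with
$\epsilon=0$,
\begin{align*}
\sum_{t=m}^{2m-1}\E\big(D_t^sD_t^{s'}\rho_t\big)
&\le Cm^{\theta-1}\cdot\kappa^\theta m^{-\theta/2}\cdot\min\{m,\sqrt m/\Delta\}\\
&=C\kappa^\theta\min\big\{m^{\theta/2},\ m^{(\theta-1)/2}/\Delta\big\}.
\end{align*}
Sum over $m=1,2,4,\dots$, using the first term of the minimum for
$m<\Delta^{-2}$ and the second for $m\geq\Delta^{-2}$. Since $0<\theta<1$, each
of the two geometric series is at most $C\Delta^{-\theta}$.
\end{proof}

The sets $E_n=\{s\geq 0:\tau^s>n\}$ decrease to $T_k(K)$. They need not be
closed, and we handle this in the usual way \cite{HPS97,SS05}.

\begin{lemma}
\label{closed}
Almost surely, $\bigcap_n\overline{E}_n=T_k(K)$.
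\end{lemma}

\begin{proof}
Each $E_n$ depends on finitely many arrows, and these are piecewise constant in
$s$. Suppose $s$ lies in every $\overline E_n$ but not in $T_k(K)$. Then $s$ is
a flip time of some arrow, and the path from the origin in the configuration
$\xi^{s-}$ has $\tau=\infty$. Now let $\sigma$ be the $j$th flip time of a given
arrow. The other arrows are independent of $\sigma$, so their values at
$\sigma-$ are i.i.d.\ symmetric signs. The law of $\xi^{\sigma-}$ is therefore
absolutely continuous with respect to that of $\xi^0$. By Lemma~\ref{survival},
its path has $\tau<\infty$ almost surely. There are only countably many choices
of the arrow and of $j$.
\end{proof}

\begin{theorem}
\label{exist}
For every $K>0$ there are $c,C\in(0,\infty)$ such that, for all $k\ge0$ and
$L>0$,
\[
c\,\min\big\{1,((k+1)L)^\theta\big\}\ \le\
\P\big(T_k(K)\cap[0,L]\ne\emptyset\big)\ \le\ C\,((k+1)L)^\theta .
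\]
\end{theorem}

\begin{proof}
Let $Z_n=\int_0^LM_n^s\,ds$. Since $\theta<1$, integrating
Proposition~\ref{twopoint} gives
\begin{equation}
\label{moments}
\E Z_n\ge c\kappa^\theta L,\qquad
\E Z_n^2\le C\kappa^{2\theta}L^2\big(1+(\kappa L)^{-\theta}\big).
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\P\big(E_n\cap[0,L]\ne\emptyset\big)\ge\P(Z_n>0)\ge\frac{(\E Z_n)^2}{\E Z_n^2}
\ge c\min\{1,(\kappa L)^\theta\}.
\]
The events on the left decrease with $n$. If they all occur, then by compactness
$\bigcap_n\overline E_n$ meets $[0,L]$. Lemma~\ref{closed} now gives the lower
bound.

For the upper bound we may assume $L\le1$. The signs
$\bar\xi_{x,t}=\max_{s\in[0,L]}\xi^s_{x,t}$ are i.i.d.\ with mean
$\epsilon=1-e^{-L/2}\le L$. Let $\bar S$ be the path from the origin that
follows them. Two paths cannot change order without sharing a site, so
$\bar S\ge S^s$ for all $s\in[0,L]$. Thus $\bar S$ has $\tau=\infty$ whenever
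$T_k(K)$ meets $[0,L]$. Apply Lemma~\ref{survival} to $\bar S$ with
$n=\lceil L^{-2}\rceil$.
\end{proof}

In \cite{FNRS07} existence is stated for the rescaled web. Give the arrows the
rate parameter $\lambda=\bar\lambda\sqrt\delta$, where $\bar\lambda,\delta>0$.
For $\bar k\geq0$, let $p_{\delta,\bar\lambda}(K,\bar k)$ be the probability
that some $s\in[0,1]$ satisfies
$\sqrt\delta\,S^s(\lfloor t/\delta\rfloor)\ge-\bar k-K\sqrt t$ for all real
$t\ge0$.

\begin{corollary}
\label{scaled}
For every $K>0$ and all $\bar k,\bar\lambda_0>0$,
\[
\inf_{\bar\lambda\ge\bar\lambda_0,\ \delta>0}\ p_{\delta,\bar\lambda}(K,\bar k)>0 .
\]
Also $p_{\delta,\bar\lambda}(K,0)>0$ for all $\delta,\bar\lambda>0$. In
particular, all three assertions of \cite[Theorem~2]{FNRS07} hold for every
$K>0$.
\end{corollary}

\begin{proof}
The boundary decreases, so only $t\in\delta\mathbb{Z}$ matters. Thus
$p_{\delta,\bar\lambda}(K,\bar k)$ is the probability in Theorem~\ref{exist}
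with $k=\bar k/\sqrt\delta$ and $L=\bar\lambda\sqrt\delta$. For these values,
$(k+1)L=\bar\lambda(\bar k+\sqrt\delta)$.
\end{proof}

\section{The Hausdorff Dimension}
\label{hausdorff}

\begin{theorem}
\label{dimension}
Almost surely, for all $K>0$ and $k\ge0$,
\[
\dim_HT_k(K)=1-\theta(K).
\]
In particular, the dimension does not depend on $k$, tends to $1$ as
$K\to\infty$, and tends to $0$ as $K\to0$. If $g$ is continuous and
$g(t)/\sqrt t\to0$ as $t\to\infty$, then the set of $s$ with $S^s(t)\ge g(t)$
for all $t$ has dimension zero.
\end{theorem}

The sets $T_k(K)$ increase with $k$ and $K$, and $\theta$ is continuous. So it
suffices to prove the equality almost surely for fixed $k$ and $K$, which we do
below. The statement about $g$ then follows, because for every $K>0$ there is a
$k$ with $g(t)\ge-k-K\sqrt t$ for all $t$.

\subsection{Lower Bound}

Fix $0<\alpha<1-\theta$. For a measure $\mu$ on $[0,1]$, let
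\[
\mathcal E(\mu)=\iint|s-s'|^{-\alpha}\,\mu(ds)\,\mu(ds').
\]
Frostman's criterion \cite[Theorem~4.27]{MP10} states that a set carrying a
nonzero finite measure with $\mathcal E(\mu)<\infty$ has dimension at least
$\alpha$.

Let $\mu_n(ds)=M_n^s\,ds$ on $[0,1]$. This measure is carried by $E_n$, and its
mass is $Z_n$ with $L=1$. By (\ref{moments}) and the Paley--Zygmund inequality,
there is $b>0$ such that $\P(Z_n\ge b)\ge2b$ for all $n$. Since
$\alpha+\theta<1$, Proposition~\ref{twopoint} gives
$\sup_n\E\,\mathcal E(\mu_n)<\infty$. By Markov's inequality there is then
$B<\infty$ such that each event
\[
G_n=\{Z_n\ge b,\ \mathcal E(\mu_n)\le B\}
\]
has probability at least $b$. Hence so does $G=\limsup_nG_n$.

On $G_n$ we have $Z_n^2\le\mathcal E(\mu_n)\le B$. So on $G$ we can choose,
among the $n$ for which $G_n$ occurs, a subsequence along which $\mu_n$
converges weakly to some $\mu$. This limit has mass at least $b$, and
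$\mathcal E(\mu)\le B$ by lower semicontinuity. It is carried by each closed set
$\overline E_n$, and hence by $T_k(K)$, by Lemma~\ref{closed}. Therefore
$\dim_H(T_k(K)\cap[0,1])\ge\alpha$ almost surely on $G$.

The arrow process is a product of mixing chains, so it is ergodic under the
shift $s\mapsto s+1$. Almost surely, then, some integer shift of $G$ occurs, and
$\dim_HT_k(K)\ge\alpha$. Now let $\alpha\uparrow1-\theta$.

\subsection{Upper Bound}

Cut $[0,1]$ into $m$ closed intervals of length $1/m$, and let $\nu_m$ be the
number of them that meet $T_k(K)$. By stationarity and Theorem~\ref{exist},
$\E\,\nu_m\le C\kappa^\theta m^{1-\theta}$. By Fatou's lemma,
$\liminf_m\nu_m\,m^{-(1-\theta)}<\infty$ almost surely. So $T_k(K)\cap[0,1]$ has
finite $(1-\theta)$-dimensional Hausdorff measure. The same holds in every
interval $[j,j+1]$, which completes the proof of Theorem~\ref{dimension}. \qed

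\begin{rem}
The set of $s$ with $\liminf_tS^s(t)/\sqrt t\ge-K$ contains $T_0(K)$, and it is
contained in $\bigcup_{k\in\mathbb N}T_k(K')$ for every $K'>K$. Its dimension is
therefore $1-\theta(K)$ as well. By reflection, the same is true of the set
where $\limsup_tS^s(t)/\sqrt t\le K$.
\end{rem}

\section{Tameness}
\label{tameness}

The next statement is Theorem~1 of \cite{FNRS07}, obtained there by adapting
several lemmas of \cite{HPS97}. We start from the same gambler's ruin bound and
finish with a direct use of reversibility.

\begin{theorem}
Almost surely, for every $s$, each path of $W^s$ visits every integer infinitely
often.
\end{theorem}

\begin{proof}
Fix an integer $k\ge1$, and let $\sigma^s$ be the time at which $S^s$ first hits
$-k$. Constants may now depend on $k$. For a compact interval $J$, put
\[
A_J=\bigcap_n\{\sigma^s>n\text{ for some }s\in J\},\qquad f(L)=\P(A_{[0,L]}).
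\]
It suffices to show that $f(1)=0$. Indeed, translation and reflection invariance
then imply that, almost surely, all paths at all $s$ are unbounded in both
directions.

Let $\bar S$ and $\epsilon$ be as in the proof of Theorem~\ref{exist}. On
$A_{[0,L]}$ the walk $\bar S$ avoids $-k$. From height $x$ above $-k$, it does
so with probability $\psi(x)=1-e^{-ax}$, where
$e^a=(1+\epsilon)/(1-\epsilon)=2e^{L/2}-1\le e^L$. Hence $f(L)\le kL$.

Let $\varphi_L=\P(A_{[0,L]}\mid\xi^0)$. The event $A_{[0,2L]}$ is the union of
$A_{[0,L]}$ and $A_{[L,2L]}$. By the Markov property and reversibility at time
$L$, their intersection has probability $\E\varphi_L^2$. Thus
\[
\frac{f(2L)}{2L}=\frac{f(L)}{L}-\frac{\E\varphi_L^2}{2L}.
\]
As $L\downarrow0$ through powers of $1/2$, it follows that $f(L)/L$ increases to
a limit $r\in[f(1),k]$, and that $\E\varphi_L^2=o(L)$.

Consider the martingale $X_n=k+S^0(n\wedge\sigma^0)$. The reflection principle
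gives $\P(\sigma^0>n)\le Cn^{-1/2}$, so
$\E X_n^2=k^2+\E(n\wedge\sigma^0)\le C\sqrt n$. Since $\bar S\ge S^0$, the
probability that $\sigma^0>n$ and $\bar S$ avoids $-k$ forever is at least
$\E\psi(X_n)$. Using $ax-a^2x^2/2\le\psi(x)\le ax$ for $x\geq0$, we get
\[
\P(A_{[0,L]},\ \sigma^0\le n)\le\psi(k)-\E\psi(X_n)
\le\tfrac12a^2\,\E X_n^2\le CL^2\sqrt n .
\]
On the other hand, by Cauchy--Schwarz,
\[
\P(A_{[0,L]},\ \sigma^0>n)=\E\big(\varphi_L1_{\{\sigma^0>n\}}\big)
\le C\,(\E\varphi_L^2)^{1/2}\,n^{-1/4}.
\]
Fix $b>0$ and take $n=\lceil(b/L)^2\rceil$. Adding the two bounds gives
$f(L)\le CbL+o(L)$, so $r\le Cb$. As $b$ is arbitrary, $r=0$ and $f(1)=0$.
\end{proof}

\appendix

\section{Some Facts About The Exponent}
\label{appendix}

Let $I(K,\theta)$ be the integral in (\ref{theta}). Its integrand is negative
for $v<2K$ and positive for $v>2K$. It follows that
\[
(2K)^\theta I(K,\theta)=\int_0^\infty\big(1-e^{Kv-v^2/2}\big)
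\Big(\frac{2K}{v}\Big)^{\theta}\,\frac{dv}{v}
\]
is strictly decreasing in $\theta\in(0,1)$. It is continuous. It tends to
$+\infty$ as $\theta\downarrow0$, because of large $v$, and to $-\infty$ as
$\theta\uparrow1$, because of small $v$. So there is a unique root $\theta(K)$.

For fixed $\theta$, the function $I(K,\theta)$ decreases strictly and
continuously from a positive value at $K=0$ to $-\infty$. Hence every
$\theta\in(0,1)$ is the root for exactly one $K$. Also, $K'>K$ implies
$I(K',\theta(K))<0$, that is, $\theta(K')<\theta(K)$. Thus $\theta(\cdot)$ is a
decreasing bijection from $(0,\infty)$ onto $(0,1)$, and is therefore
continuous.

The following computation is needed only to compare notation. Expanding $e^{Kv}$
and integrating term by term gives
\[
2^{1+\theta/2}I(K,\theta)=\frac2\theta\,\Gamma\Big(1-\frac\theta2\Big)
-\sum_{n\ge1}\frac{(\sqrt2K)^n}{n!}\,\Gamma\Big(\frac{n-\theta}2\Big).
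\]
By Euler's reflection formula, the first term on the right equals
$\pi/\big(\sin(\pi\theta/2)\,\Gamma(1+\theta/2)\big)$. So (\ref{theta}) is the
equation from \cite{S77} that defines $2p(K)$ in \cite[Proposition~3]{FNRS07}.

\end{document}
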